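\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Half of the Maximin Share under Stochastic Arrivals\\ with No Prior Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods must be divided among $n$ additive agents who arrive one at a time and leave with their final bundles.
Under i.i.d.\ arrivals, Kulkarni, Mehta, and Shahkar obtained nearly half of the maximin share (MMS) with high probability, provided that the valuations come from a short known list of types, none of them rare.
Chawla et al.\ dispensed with the list, but their guarantee fails with constant probability, as it must when the order is adversarial.
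We show that under stochastic arrivals no assumption on the valuations is needed.
Our algorithm, \emph{Core-or-Sample}, knows only $n$ and the goods.
For arbitrary additive valuations arriving in random order, it gives all agents a fraction $1/2-o(1)$ of their truncated proportional share, and hence of their MMS, with probability $1-\operatorname{polylog}(n)/n$.
The same holds for independent draws from any unknown distribution.
The fraction $1/2$ is optimal for the truncated proportional share, even offline.
The failure probability is optimal up to the polylogarithmic factor, for every constant fraction of MMS.
\end{abstract}

\section{Introduction}
Suppose that $n$ agents share $100n$ goods. One agent values every good at one, so her maximin share (MMS) is $100$. The others all want the same $n$ goods, and the allocator does not know which. If the exceptional agent comes first and receives even two goods, both may be among those $n$. One of the others then ends with nothing. Chawla et al.~\cite[Theorem~2.1]{SOS} use this instance to show that a constant fraction of MMS entails a constant probability of failure. The instance is fragile, however. In a random order the exceptional agent comes first with probability $1/n$. Otherwise the first arrival reveals which goods to protect.

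Do stochastic arrivals always allow a constant fraction of MMS for all agents, with probability tending to one? Kulkarni, Mehta, and Shahkar~\cite{KMS} introduced the stochastic model and gave a conditional answer. Their agents are drawn independently from $k$ known types. For a known distribution, they approach the fraction $1/2$ when every type has probability $\omega(kn^{\gamma-1/2})$ for a constant $\gamma>0$. This forces $k=o(n^{1/4})$. Their extension to an unknown distribution also needs the type list and a distributional assumption. These results leave open what happens with many types, with rare types, or with no list. We obtain the fraction $1/2-o(1)$ in all of these cases, in the more general random-order model (Theorem~\ref{thm:main}).

\subsection{Results and techniques}
\paragraph{Half a share with no prior information.}
For an integer parameter $\ell\ge\ln^2n$, \emph{Core-or-Sample} gives every agent a fraction $1/2-1/\ell$ of her truncated proportional share (TPS), except with probability $\ell^{O(1)}/n$. TPS is at least MMS. The valuations may all be different, and the number of goods is unrestricted.

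We build on Zhou's analysis of adversarial arrivals with known types~\cite{Zhou}, which in turn builds on the single-or-sample rule of Chawla et al.~\cite{SOS}. An agent receives either one valuable good or one good from each of a sequence of sorted buckets. Zhou caps values at TPS and trims the resulting weights to a reference total. A product over the buckets then controls each type's \emph{deficit}, the amount by which its weight falls short of that total. In that analysis the deficits grow, and wide buckets keep the growth slow.

We use the same product to make deficits \emph{shrink}. Our buckets are only slightly wider than the reference total, so a sample costs every other agent slightly less than one unit of weight. A single good costs her at most half a unit unless she also finds it valuable. If the agents differ enough, a random order contains many rounds of these two kinds. They build up a surplus that protects the last arrivals.

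If the agents do not differ enough, then most of them want almost the same $n$ goods, and there may be no surplus to build. The algorithm learns this \emph{core} from the first arrivals. When the core is $s$ goods short, it serves $s$ agents from the other goods early on, while it can still choose whom to serve.

\paragraph{Matching upper bounds.}
No allocation guarantees more than $n/(2n-1)$ of TPS~\cite{BEF}, and the opening example forces failure probability $\Omega(1/n)$ for each constant fraction of MMS (Proposition~\ref{prop:upper}). Thus the optimal asymptotic TPS fraction is $1/2$, and below that fraction the optimal failure probability is $1/n$ up to polylogarithmic factors. We do not determine whether a larger fraction of MMS is attainable. Our guarantee is asymptotic, and we have not optimized the powers of $\ell$. Table~\ref{tab:bounds} compares it with earlier work.

\begin{table}[tb]
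\centering\small
\caption{Fractions of MMS guaranteed simultaneously to all additive agents. The last column gives the probability that some agent misses her fraction.}\label{tab:bounds}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Arrivals & Advance knowledge & Fraction & Failure probability\\
\midrule
Adversarial \cite{Zhou} & $k$ types & $\Theta(k^{-1/2})$ & $0$\\
Fixed order \cite{SOS,LWW} & None & $x\le1/15$ & $\Theta(x^2)$\\
I.i.d.\ \cite{KMS} & Few types, none rare & Any constant $<1/2$ & $\exp(-n^{\Omega(1)})$\\
I.i.d.\ or random order (here) & None & $1/2-o(1)$ & $\operatorname{polylog}(n)/n$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
The maximin share is due to Budish~\cite{Budish}. Babaioff, Ezra, and Feige~\cite{BEF} defined TPS and showed that $n/(2n-1)$ is the best fraction of it that can be guaranteed offline.

The stochastic algorithms of Kulkarni et al.~\cite{KMS} are the closest earlier work. They set aside bundles for each type according to its expected number of arrivals. They also identify the difficulty caused by almost $n$ goods that are valuable to every type, and resolve it by reserving the other goods for the most frequent type. Our treatment of the core has the same purpose, but cannot rely on any type occurring twice. It combines a moving knife~\cite{DS} with the observe-then-accept thresholds of secretary algorithms. Under their assumptions the failure probability is much smaller than ours. Proposition~\ref{prop:upper} shows that this is impossible in general.

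For a fixed order and unknown submodular valuations, Chawla et al.~\cite{SOS} give all agents $1/24$ of MMS with probability $0.423$. Their analysis also uses a deficit and exponential moments. For additive goods, Li, Wang, and Wu~\cite[Theorem~E.2]{LWW} obtain any fraction $x\le1/15$ with probability $1-85x^2$. Zhou~\cite{Zhou} determines the order of the optimal fraction for $k$ known types, both deterministically and for each failure probability on a fixed sequence. Chores with arriving agents are studied in~\cite{LLMW,LWW}.

\section{Model and benchmarks}\label{sec:model}
There are $n$ agents and a set $M$ of goods. Agent $i$ has an additive valuation $v_i\colon2^M\to\mathbb R_{\ge0}$. An adversary fixes the valuations, and the agents then arrive in a uniformly random order $\pi$. The allocator initially knows only $n$ and $M$. In round $j$ it learns the valuation of agent $\pi(j)$ and irrevocably gives her a subset $T_j$ of the remaining goods $R_j$. We write $r_j=n-j+1$ for the number of agents still to be served. Goods left over may be added to the last bundle.

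The maximin share and the truncated proportional share of agent $i$ are
\[
 \mu_i=\max_{U_1\sqcup\cdots\sqcup U_n=M}\ \min_{a}v_i(U_a),\qquad
 d_i=\max\Bigl\{y\ge0:\sum_{g\in M}\min\{v_i(g),y\}\ge ny\Bigr\}.
\]
They satisfy $\mu_i\le d_i$, and $d_i$ is computable in polynomial time~\cite{BEF}. If $|M|<n$, all shares are zero. We therefore assume $|M|\ge n$.

The next lemma modifies the capped weights of~\cite{Zhou} by rounding up every good that meets the target on its own. Weights of sets are sums of weights of goods.

\begin{lemma}[Weights]\label{lem:weights}
Fix $0<\beta<1/2$. From $v_i$ one can compute a set $L_i\subseteq M$ and weights $w_i\colon M\to[0,1]$ with the following properties. The total is $w_i(M)=n$. Goods in $L_i$ weigh one, and all others weigh less than $\beta$. Every bundle $S$ with $w_i(S)\ge\beta$ has $v_i(S)\ge\beta d_i$.
\end{lemma}
\begin{proof}
If $d_i=0$, let $L_i$ be any $n$ goods and give the others weight zero. Otherwise put $a(g)=\min\{1,v_i(g)/d_i\}$, so that $a(M)\ge n$, and let $L'=\{g:a(g)\ge\beta\}$. If $|L'|\ge n$, let $L_i$ be any $n$ goods of $L'$ and give the others weight zero. If $|L'|<n$, let $L_i=L'$ and scale $a$ down on $M\setminus L'$ to total $n-|L'|$. A bundle meeting $L_i$ has value at least $\beta d_i$. Any other bundle $S$ has $v_i(S)\ge d_iw_i(S)$.
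\end{proof}

We call the goods of $L_i$ \emph{large} for $i$. Note that $|L_i|\le n$ and that
\begin{equation}\label{eq:half}
 w_i(S)\le|S|-\tfrac12|S\setminus L_i|\qquad\text{for every }S\subseteq M.
\end{equation}
All arbitrary choices, here and below, follow a fixed order on $M$.

\begin{lemma}[Concentration]\label{lem:conc}
Let $Y$ be a sum of independent $[0,1]$-valued variables, or let $Y=\sum_ja_{j,\sigma(j)}$ for a fixed square array with entries in $[0,1]$ and a uniformly random permutation $\sigma$. For $t>0$,
\[
 \Pr\bigl[|Y-\E Y|\ge t\bigr]\le2\exp\bigl(-t^2/(4\E Y+2t)\bigr).
\]
\end{lemma}
The independent case follows from Bernstein's inequality. The permutation case is due to Chatterjee~\cite[Proposition~1.1]{Chatterjee}. It includes sums over uniformly random subsets of a given size.

\section{A half-share guarantee in random order}\label{sec:main}
\begin{theorem}\label{thm:main}
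There is an absolute constant $A$ such that the following holds for every $n$, every integer $\ell\ge\max\{3,\ln^2n\}$, and all additive valuations. Under random-order arrivals, with probability at least $1-A\ell^{51}/n$, Core-or-Sample satisfies
\[
 v_{\pi(j)}(T_j)\ \ge\ \Bigl(\frac12-\frac1\ell\Bigr)d_{\pi(j)}\ \ge\ \Bigl(\frac12-\frac1\ell\Bigr)\mu_{\pi(j)}\qquad\text{for all }j.
\]
On rational inputs it runs in expected polynomial time.
\end{theorem}

Taking $\ell=\lceil\ln^2n\rceil$ gives the fraction $1/2-o(1)$ with failure probability $\operatorname{polylog}(n)/n$. Taking $\ell$ to be a small power of $n$ makes both errors polynomially small.

\begin{corollary}\label{cor:iid}
The same guarantee holds when the valuations are drawn independently from an arbitrary unknown distribution on additive valuations.
\end{corollary}
\begin{proof}
Given the multiset of valuations drawn, their order is uniformly random.
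\end{proof}

\paragraph{Overview and choice of parameters.}
We may assume $n\ge A\ell^{51}$, since otherwise the probability bound is empty. By the choice of $A$, both $n$ and $\ell$ then exceed any constant that the proof requires. Set
\[
 \eps=1/\ell,\qquad\beta=\tfrac12-\eps,\qquad K=\ell^4,\qquad X=\ell^{21},\qquad J=\lfloor n/\ell^8\rfloor .
\]
An agent is \emph{satisfied} if her bundle has weight at least $\beta$. An event is \emph{negligible} if its probability is at most $n^{O(1)}e^{-\Omega(\ell)}$, with absolute implied constants. Since $\ell\ge\ln^2n$, this is $O(1/n)$. By Lemma~\ref{lem:conc}, it is negligible for a sum to exceed by a constant factor an upper bound on its mean, or to fall short by a constant factor of a lower bound, whenever that bound is $\Omega(\ell)$.

Suppose that $r$ agents remain. The sampling rule below uses the reference total $r+K$ and buckets of width about $(1+\eps)(r+K)$. It satisfies any agent who still has a weight of about $(1-\eps)(r+K)$. Initially every agent has weight $n$, which is $K$ short of the reference total. This does not matter while $r$ is large, but it must be made up before the last rounds. Whether this happens depends on the quantities
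\[
 \Delta(u,i)=n-|L_u\cap L_i| .
\]
The population is \emph{diverse} if $\frac1n\sum_i\Delta(u,i)\ge\ell^8$ for every agent $u$, and \emph{concentrated} otherwise.

The algorithm begins on the assumption that the population is concentrated. During the first $J$ rounds it may abandon this assumption and \emph{switch}. This means that the sampling rule serves all agents not yet served, using all remaining goods. We prove three facts. A switch is safe for a diverse population. A concentrated population rarely causes a switch. Finally, for any population, the algorithm rarely fails without having switched.

\subsection{The allocation rule}
\paragraph{The sampling rule.}
Let agent $i$ arrive in round $j$. Put $N_j=r_j+K$ and $H_j=\lceil(1+\eps)N_j\rceil$.
\begin{enumerate}
\item If $w_i(R_j\setminus L_i)\ge2\beta H_j$, sort $R_j\setminus L_i$ by decreasing $w_i$ and cut the list into consecutive buckets of $H_j$ goods. The last bucket may be incomplete. Give her one uniformly random good from each full bucket, independently. We call this a \emph{sample}.
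\item Otherwise give her a uniformly random good of $R_j\cap L_i$, or nothing if this set is empty.
\end{enumerate}

\paragraph{Core-or-Sample.}
The default rule used in Steps 2--5 is stated after the steps.
\begin{enumerate}
\item \emph{Find the core (rounds $1,\dots,\ell$).} Give each agent a remaining large good. If she has none, switch. Let $C^*$ be the set of goods that are large for at least $2\ell/3$ of these $\ell$ agents. The \emph{core} $C$ is a largest subset of $C^*\cap R_{\ell+1}$ with at most $n-\ell$ goods. Put
\[
 s=n-\ell-|C|,\qquad O=R_{\ell+1}\setminus C,\qquad x_i=|C\setminus L_i| .
\]
If $s>\ell^9$, switch. Otherwise draw a uniformly random set $C_0\subseteq C$ of $3X$ goods, and give each good of $O$ an independent uniform \emph{label} in $[0,1)$. From now on, agent $i$ arriving in round $j$ is called \emph{far} if $r_j>4X$ and $x_i\ge r_j/5$.

\item \emph{Choose a reserve (rounds $\ell+1,\dots,2\ell$).} If the current agent is far, switch. Otherwise use the default rule. After round $2\ell$, divide $[0,1)$ into $\ell^{10}$ equal half-open intervals, called \emph{zones}. A zone is \emph{safe} for $i$ if the goods of $O$ with labels outside it have $w_i$-weight at least $s-1/2$. The \emph{reserve} is a zone that is safe for the largest number of this step's agents. The \emph{pool} $P$ initially consists of the goods of $O$ with labels outside the reserve.

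\item \emph{Test (rounds $2\ell+1,\dots,J$).} In round $j$, switch if $\sum_{a=2\ell+1}^{j}x_{\pi(a)}>\ell n$. Otherwise use the default rule.

\item \emph{Serve $s$ agents from the pool.} Run $s$ consecutive blocks of $2\ell^{11}$ rounds. At the start of a block, list all singletons of $P$, followed by all nonempty prefixes of $P$ in the fixed order, shortest first. An agent's \emph{index} is the position of the first listed bundle that satisfies her, or $\infty$ if there is none. Let $\tau$ be the $\ell$th smallest index in the first half of the block, counted with multiplicity. The first agent of the second half whose index is finite and at most $\tau$ is the \emph{taker}. She receives the bundle at her index, which is removed from $P$. All other agents are served by the default rule.

\item \emph{Finish.} Use the default rule in all later rounds.
\end{enumerate}

\paragraph{The default rule.}
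The far agents are assigned consecutive half-open intervals, in order of arrival, starting at the left end of the reserve. The interval of round $j$ has length $\ell/r_j$. An interval is assigned even if the agent turns out to be a taker. Under the default rule, a far agent receives the goods of $O$ with labels in her interval, or nothing if the interval leaves the reserve. Any other agent $i$ receives a remaining good of $C\cap L_i$, chosen outside $C_0$ if possible, or nothing if none remains.

\subsection{What the two rules provide}
The following lemma restates the bucket and product estimates of~\cite{SOS,Zhou} for our width.

\begin{lemma}[Sorted buckets]\label{lem:bucket}
Every sample satisfies the agent who receives it. Given the history before a sample in round $j$, every $y\colon R_j\to[0,1]$ and $\lambda\ge0$ satisfy
\[
 \E\,e^{\lambda y(T_j)}\le\exp\bigl((e^\lambda-1)\,y(R_j)/H_j\bigr).
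\]
\end{lemma}
\begin{proof}
The first bucket weighs at most $\beta H_j$ for the current agent $i$. Each later bucket weighs at most $H_j$ times the good drawn from the bucket before it. Hence $2\beta H_j\le\beta H_j+H_jw_i(T_j)$. For the second claim, use $e^{\lambda z}\le1+(e^\lambda-1)z$ on $[0,1]$ and independence. The expectation is at most the product of $1+(e^\lambda-1)y(B)/H_j$ over the full buckets $B$.
\end{proof}

Let $p(g)$ be the fraction of all $n$ agents for whom $g$ is large.

\begin{lemma}[Accuracy of the core]\label{lem:core}
Outside a negligible event, $C^*$ contains every good with $p(g)\ge3/4$ and no good with $p(g)<1/2$.
\end{lemma}
\begin{proof}
At most $n^2$ goods have $p(g)>0$. For each, the number of the first $\ell$ agents who find it large has mean $\ell p(g)$. Apply Lemma~\ref{lem:conc} and a union bound.
\end{proof}

Two counts will be used repeatedly. Until a switch, each agent after round $\ell$ removes at most one core good, and a taker removes none. If $b$ takers precede round $j$, then
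\begin{equation}\label{eq:corecount}
 |C\cap R_j|\ge r_j-s+b .
\end{equation}
Next, Step~1 removes $\ell$ goods, so $w_i(R_{\ell+1})\ge n-\ell=s+|C|$ for every agent $i$. By~\eqref{eq:half},
\begin{equation}\label{eq:outside}
 w_i(O)\ge s+x_i/2 .
\end{equation}

\begin{lemma}[The default rule]\label{lem:default}
Outside a negligible event, the following hold.
\begin{enumerate}
\item[(a)] In a round with $r_j>4X$, the default rule gives any agent who is not far a large good outside $C_0$.
\item[(b)] The default rule satisfies every far agent whose interval lies in the reserve.
\item[(c)] If there is a switch, all agents served before it are satisfied. Each received either one large good or the goods of an interval. The set $E$ of goods allocated through intervals has $w_u(E)\le40\ell^2$ for every agent $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By~\eqref{eq:corecount}, at least $r_j-s-3X\ge r_j/4-\ell^9\ge r_j/5$ core goods remain outside $C_0$. The agent has $x_i<r_j/5$, so one of them is large for her.

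(b) Fix the arrival order. This fixes Step~1, the far agents, and the positions of their intervals relative to the left end of the reserve. The labels are still independent and uniform. Fix also a zone to play the role of the reserve. If the interval of a far agent $i$ in round $j$ lies in that zone, its weight is a sum of independent terms in $[0,1]$. By~\eqref{eq:outside} the mean is at least $(x_i/2)(\ell/r_j)\ge\ell/10$. A weight below one is therefore negligible. Take a union bound over zones and rounds.

(c) In the first $J$ rounds $r_j\ge n/2$, so a far agent has $x_i\ge n/10$. The tests in Steps 2 and 3 allow at most $10\ell$ far agents to be served before a switch. Their intervals lie in the initial part of the reserve of length $20\ell^2/n\le\ell^{-10}$. Parts (a) and (b) now show that all these agents are satisfied. For a fixed zone and agent $u$, the goods with labels in that initial part have expected $w_u$-weight at most $20\ell^2$. Apply Lemma~\ref{lem:conc} and a union bound over zones and agents.
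\end{proof}

\subsection{Diverse populations}\label{sec:diverse}
In this subsection we condition on the whole arrival order and on all random choices made before the switch. We assume that a switch occurs and that the conclusions of Lemma~\ref{lem:default} hold. The only randomness left is that of the sampling rule.

Call a round \emph{single} if it gives one large good by Step~1, by the default rule for an agent who is not far, or by the second case of the sampling rule. A round \emph{helps} agent $u$ unless it is a single round whose good lies in $L_u$. In particular, every sample helps every agent. Let $G_u(j)$ be the number of rounds before $j$ that help $u$, including those before the switch.

\begin{lemma}[Shrinking deficit]\label{lem:deficit}
Outside a negligible event, every agent $u$ and round $j$ satisfy
\[
 w_u(R_j)\ge N_j-4\ell^2-\max\{0,\;2K-\eps G_u(j)/4\}.
\]
\end{lemma}
\begin{proof}
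Fix $u$. We define trimmed weights $\widetilde w_j\le w_u$ on $R_j$, for the analysis only. Let $\widetilde w_1$ equal $w_u$ outside $E$ and zero on $E$. Obtain $\widetilde w_{j+1}$ by restricting $\widetilde w_j$ to $R_{j+1}$ and, if its total exceeds $N_{j+1}=N_j-1$, scaling it down to that total. The deficit $D_j=N_j-\widetilde w_j(R_j)$ is nonnegative and satisfies
\[
 D_1\le K+40\ell^2\le2K,\qquad D_{j+1}=\max\{0,D_j+\xi_j\},\qquad\text{where }\xi_j=\widetilde w_j(T_j)-1 .
\]

Let $I_j$ indicate that round $j$ helps $u$, and put $\lambda=\eps/4$. We claim that, given the history before round $j$,
\begin{equation}\label{eq:drift}
 \E\exp\bigl(\lambda(\xi_j+\eps I_j/4)\bigr)\le1 .
\end{equation}
A single round with a good in $L_u$ has $\xi_j\le0$ and $I_j=0$. Any other single round has $\xi_j\le-1/2$. An interval or an empty bundle has $\xi_j=-1$. In these cases the exponent is never positive. For a sample, we have $\widetilde w_j(R_j)/H_j\le1/(1+\eps)$ and $e^\lambda-1\le\lambda(1+\lambda)$. By Lemma~\ref{lem:bucket}, the logarithm of the left side of~\eqref{eq:drift} is at most
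\[
 \lambda\Bigl(\frac{1+\eps/4}{1+\eps}-1+\frac\eps4\Bigr)
 =\lambda\eps\Bigl(\frac14-\frac{3}{4(1+\eps)}\Bigr)\le0 .
\]

Multiply~\eqref{eq:drift} over any window of consecutive rounds and apply Markov's inequality. The sum of $\xi_j+\eps I_j/4$ over the window exceeds $4\ell^2$ with probability at most $e^{-4\lambda\ell^2}=e^{-\ell}$. Outside a negligible event, this happens for no window and no $u$. Unrolling the recursion gives
\[
 D_j=\max\Bigl\{D_1+\sum_{a<j}\xi_a,\ \max_{1<b\le j}\sum_{b\le a<j}\xi_a\Bigr\}.
\]
The first term is at most $2K+4\ell^2-\eps G_u(j)/4$, and the second is at most $4\ell^2$. Finally, $w_u(R_j)\ge N_j-D_j$.
\end{proof}

It remains to find enough helping rounds. Call round $j$ \emph{promising} for $u$ if
\[
 \ell^7<r_j\le\Delta(u,\pi(j))/16 .
\]
This property depends only on the arrival order. A promising round has $r_j\le n/16$, so it comes after the switch.

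\begin{lemma}[Promising rounds help]\label{lem:help}
Suppose that at least $\ell^7$ rounds are promising for $u$. Outside a negligible event, at least $\ell^6$ rounds with $r_j>\ell^7$ help $u$.
\end{lemma}
\begin{proof}
Fix a promising round $j$, and write $i=\pi(j)$, $r=r_j$, and $\Delta=\Delta(u,i)$. Let $y$ equal $w_i$ outside $L_u$ and zero on $L_u$. Since $|L_u\setminus L_i|\le\Delta$, we have $w_i(L_u)\le(n-\Delta)+\Delta/2$. Hence $y(M)\ge\Delta/2\ge8r$.

\emph{Much of this weight survives.}
Let $Y$ be the $y$-weight removed by those of the first $\ell^6$ samples that precede round $j$. Each has width greater than $\ell^7$. Applying Lemma~\ref{lem:bucket} with $\lambda=1$ to them in turn gives $\E e^Y\le\exp(2y(M)/\ell)$. Thus $Y\ge y(M)/2$ has probability at most $e^{-y(M)/4}$, which is negligible.

Suppose that $Y<y(M)/2$ and $G_u(j)<\ell^6$. Then $Y$ accounts for all earlier samples. Fewer than $\ell^6$ single rounds have removed a good outside $L_u$, and the intervals have removed weight at most $40\ell^2$. Therefore
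\[
 y(R_j)\ge4r-\ell^6-40\ell^2\ge3r .
\]

\emph{The round then helps with probability at least $1/3$.}
If round $j$ is a sample, it helps $u$. Otherwise $w_i(R_j\setminus L_i)<H_j\le2r$, so at least $r$ goods of $R_j\cap L_i$ lie outside $L_u$. At least $j-1-\ell^6$ earlier rounds each removed a good of $L_u$. Hence $|R_j\cap L_u|\le r+\ell^6\le2r$. A uniformly random good of $R_j\cap L_i$ thus lies outside $L_u$ with probability at least $1/3$.

\emph{Counting.}
Mark a promising round $j$ if it helps $u$, if $G_u(j)\ge\ell^6$, or if its variable $Y$ is at least $y(M)/2$. The last two conditions are determined before the round. Given the history, each promising round is therefore marked with probability at least $1/3$. The number of marks stochastically dominates a binomial variable with $\ell^7$ trials and success probability $1/3$. Outside a negligible event, there are at least $\ell^6$ marks and none is due to the third condition. Either some mark is due to the second condition, or all marked rounds help $u$. Both cases give the claim.
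\end{proof}

\begin{proposition}[A switch is safe]\label{prop:diverse}
For a diverse population, it is negligible that the algorithm switches and some agent is unsatisfied.
\end{proposition}
\begin{proof}
For each $u$, the number of promising rounds is a permutation sum with entries in $\{0,1\}$. Its mean is at least
\[
 \frac1n\sum_i\Bigl(\frac{\Delta(u,i)}{16}-\ell^7-1\Bigr)\ge\frac{\ell^8}{16}-\ell^7-1\ge2\ell^7 .
\]
Outside a negligible set of orders, every agent therefore has at least $\ell^7$ promising rounds. Condition as at the start of this subsection, and assume the conclusions of Lemmas~\ref{lem:deficit} and~\ref{lem:help} for all agents. Those served before the switch are satisfied by Lemma~\ref{lem:default}(c).

Let $u$ be served by the sampling rule in round $j$. If $r_j>\ell^7$, then
\[
 N_j-w_u(R_j)\le4\ell^2+2K\le\ell^6-1\le\eps N_j-1 .
\]
If $r_j\le\ell^7$, then $\eps G_u(j)/4\ge\ell^5/4\ge2K$, and so
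\[
 N_j-w_u(R_j)\le4\ell^2\le\ell^3-1\le\eps N_j-1 .
\]
In both cases,
\[
 w_u(R_j)\ge(1-\eps)N_j+1\ge(1-2\eps)\bigl((1+\eps)N_j+1\bigr)\ge2\beta H_j .
\]
If none of her large goods remains, she therefore receives a sample. So she always receives a large good or a sample, and either satisfies her.
\end{proof}

\subsection{Concentrated populations}
Let $\bar x$ be the mean of $x_i$ over the $n-\ell$ agents who arrive after Step~1. It is determined by Step~1, and these agents then arrive in uniformly random order.

\begin{proposition}[A switch is unlikely]\label{prop:concentrated}
For a concentrated population, the algorithm switches with probability $O(\ell^9/n)$.
\end{proposition}
\begin{proof}
Choose $u$ with $\bar\Delta=\frac1n\sum_i\Delta(u,i)<\ell^8$. An agent $i$ who finds no large good in Step~1 has $|L_i|<\ell$, and hence $\Delta(u,i)\ge n/2$. At most $2\ell^8$ agents have this property. One of them arrives in Step~1 with probability at most $2\ell^9/n$.

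Now assume the conclusion of Lemma~\ref{lem:core}. We have
\[
 \bar\Delta=n-|L_u|+\sum_{g\in L_u}(1-p(g)),\qquad
 \sum_{g\notin L_u}p(g)=\frac1n\sum_i|L_i\setminus L_u|\le\bar\Delta .
\]
By the first identity, at least $n-4\bar\Delta$ goods of $L_u$ have $p(g)\ge3/4$. They lie in $C^*$, and Step~1 removes at most $\ell$ of them. Thus $s\le4\bar\Delta\le\ell^9$. The second bound gives $|C\setminus L_u|\le2\bar\Delta$. Hence $x_i\le\Delta(u,i)+2\bar\Delta$ for all $i$, and $\bar x\le3\bar\Delta n/(n-\ell)\le4\ell^8$.

A far agent in Step~2 has $x_i\ge n/10$. By Markov's inequality, one arrives with probability at most $10\ell\bar x/n\le40\ell^9/n$. In Step~3, the terms $x_{\pi(a)}/n$ lie in $[0,1]$, and their sum has mean at most $J\bar x/n\le4$. It is negligible that this sum exceeds $\ell$.
\end{proof}

\subsection{Finishing without a switch}
The results of this subsection hold for every population.

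\begin{lemma}[Every block has a taker]\label{lem:blocks}
It is negligible that the algorithm reaches Step~4 and some block has no taker.
\end{lemma}
\begin{proof}
There is nothing to prove if $s=0$, so let $1\le s\le\ell^9$.

\emph{The reserve is safe for many agents.}
Fix Step~1 and the labels. By~\eqref{eq:outside}, we may scale any agent's weights on $O$ down to total $s$. A zone that is unsafe for her holds more than $1/2$ of the scaled weight. So at most $2s$ zones, a fraction at most $2/\ell$, are unsafe for her. By averaging, the reserve is safe for at least $3\ell/4$ agents of Step~2. For a zone that is safe for fewer than half of the last $n-\ell$ agents, such a count is negligible. After a union bound over zones, we may assume that the reserve is safe for at least $(n-\ell)/2$ of these agents.

\emph{The invariant.}
After $b$ blocks, call an agent \emph{healthy} if she has not arrived and $w_i(P)\ge s-b-1/2$. We show by induction that each block has a taker, and that it makes at most $3n/\ell^{10}$ agents unhealthy other than by their arrival. If this holds for the first $b<s$ blocks, the number of healthy agents is at least
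\[
 \frac{n-\ell}2-J-2s\ell^{11}-\frac{3sn}{\ell^{10}}\ge\frac n4 .
\]
Each has $w_i(P)\ge1/2$, and hence a finite index in the next block.

\emph{One block.}
Condition on the history before that block. The $n'\ge n/2$ agents yet to come arrive in uniformly random order. Rank them by index, breaking ties in a fixed way. Let $A_1$ consist of the first $\lfloor n'/(2\ell^{10})\rfloor$ and $A_2$ of the first $\lceil2n'/\ell^{10}\rceil$. Each half of the block contains in expectation between $\ell/4$ and $\ell/2$ members of $A_1$, and at least $2\ell$ members of $A_2$. Outside a negligible event, the first half contains fewer than $\ell$ members of $A_1$ and at least $\ell$ members of $A_2$, and the second half contains a member of $A_1$.

Then $\tau$ is the index of an agent in $A_2\setminus A_1$. It is finite because $|A_2|\le3n/\ell^{10}\le n/4$. Every member of $A_1$ has index at most $\tau$, so a taker exists.

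Consider an agent outside $A_2$. Her index is at least $\tau$, so no bundle listed before the taker's bundle satisfies her. If the taker receives a singleton, this agent loses weight at most one. If the taker receives a prefix, then its last good and the rest of the prefix each weigh less than $\beta$ for her. She again loses at most one. Thus she stays healthy if she was healthy and has not arrived. This completes the induction.
\end{proof}

\begin{proposition}[No switch]\label{prop:noswitch}
The probability that the algorithm never switches and some agent is unsatisfied is $O(\ell^{51}/n)$.
\end{proposition}
\begin{proof}
Condition on an outcome of Step~1 with no switch, before $C_0$ and the labels are drawn. If $\bar x>4\ell^9$, the sum of $x_{\pi(a)}/n$ over Step~3 has mean at least $(J-2\ell)\bar x/n\ge2\ell$. Passing the test is then negligible. We may therefore assume $\bar x\le4\ell^9$. We bound two further events under this conditioning.

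\emph{The intervals fit.}
Let $Y$ be the sum of $X/r_j$ over the rounds $j>\ell$ in which the agent is far. This is a permutation sum with entries in $[0,1]$. By Markov's inequality,
\[
 \E Y\le\sum_{r>4X}\frac Xr\cdot\frac{5\bar x}r\le\frac{5\bar x}4\le5\ell^9 .
\]
Outside a negligible event, $Y\le\ell^{10}$. The intervals then have total length at most $\ell Y/X\le\ell^{-10}$, so they all lie in the reserve.

\emph{The last agents accept $C_0$.}
The set $C_0$ is independent of the remaining order, and $|C|\ge n/2$. The expected number of pairs $(i,g)$ with $i$ among the last $4X$ agents and $g\in C_0\setminus L_i$ is
\[
 4X\cdot3X\cdot\frac{\bar x}{|C|}\le\frac{96\,\ell^{51}}n .
\]
Except with this probability, every good of $C_0$ is large for each of the last $4X$ agents.

\emph{Conclusion.}
Without any conditioning, Lemma~\ref{lem:conc} gives one more property outside a negligible event. Each of the at most $2n$ goods with $p(g)\ge1/2$ is large for more than $X$ of the last $4X$ agents. Assume this, the two properties above, and the conclusions of Lemmas~\ref{lem:core}, \ref{lem:default}, and~\ref{lem:blocks}.

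The agents of Step~1 and the takers are satisfied by construction. All other agents with $r_j>4X$ are satisfied by Lemma~\ref{lem:default}(a) and (b), and none of them removes a good of $C_0$.

Suppose that an agent in a round $j$ with $r_j\le4X$ is unsatisfied. She is not far and accepts every good of $C_0$, so $C_0$ is exhausted. Thus $3X$ of the last $4X$ agents have already received goods of $C_0$. The blocks ended before these rounds with $s$ takers. By~\eqref{eq:corecount}, some core good $g\notin C_0$ is still available in round $j$. It was also available to those $3X$ agents, and the default rule prefers goods outside $C_0$. Hence $g$ is large for none of them. But $p(g)\ge1/2$ by Lemma~\ref{lem:core}, a contradiction.
\end{proof}

\subsection{Proof of the value guarantee}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm switches and leaves an agent unsatisfied with probability $O(\ell^9/n)$. This follows from Proposition~\ref{prop:diverse} for a diverse population and from Proposition~\ref{prop:concentrated} for a concentrated one. By Proposition~\ref{prop:noswitch}, it leaves an agent unsatisfied without switching with probability $O(\ell^{51}/n)$. A satisfied agent $i$ has value at least $\beta d_i\ge\beta\mu_i$ by Lemma~\ref{lem:weights}.

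For the running time, the algorithm never computes an MMS or the quantities $\Delta(u,i)$. Each round computes one TPS, sorts goods, and adds rational weights. There are at most $n$ zones and at most $2|M|$ listed bundles per block. Labels are compared only with polynomially many rational endpoints, so their bits can be generated on demand. All of this takes expected polynomial time.
\end{proof}

\section{Limits on the fraction and the probability}\label{sec:upper}
The first part of the next proposition is the offline bound of Babaioff et al.~\cite{BEF}. The second places the instance of Chawla et al.~\cite[Theorem~2.1]{SOS} in a random order.

\begin{proposition}\label{prop:upper}
Let $n\ge2$. Both statements hold under random-order arrivals and under i.i.d.\ arrivals from an unknown distribution.
\begin{enumerate}
\item[(a)] On some instance, no allocation gives every agent more than $n/(2n-1)$ of her TPS.
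\item[(b)] Let $0<c\le1$ and $q=\lceil2/c\rceil$. Every online algorithm has an instance with two binary types on which, with probability at least $1/(2eq^2n)$, some agent receives less than a fraction $c$ of her MMS.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let every agent value each of $2n-1$ goods at one. Her TPS is $(2n-1)/n$, and some agent receives at most one good.

(b) Take $qn$ goods and a uniformly random set $S$ of $n$ of them. The first type values every good at one and has MMS $q$. The second values the goods of $S$ at one and the others at zero, and has MMS one. In the random-order model, let exactly one agent have the first type. In the i.i.d.\ model, give that type probability $1/n$. In either model, with probability at least $1/(en)$, the first agent has the first type and all others have the second.

On this event the first bundle is independent of $S$. If it has fewer than two goods, its value is below $cq$. Otherwise fix two of its goods. Both lie in $S$ with probability
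\[
 \frac{n(n-1)}{qn(qn-1)}\ge\frac1{2q^2}.
\]
The other $n-1$ agents then share at most $n-2$ goods of $S$, and one of them receives value zero. Some fixed $S$ attains the average failure probability.
\end{proof}

\section{Open questions}
Can random arrivals give more than half of MMS with probability $1-o(1)$? By Proposition~\ref{prop:upper}(a), such a proof cannot use TPS as its benchmark. We know of no obstruction even to the fraction $1-o(1)$.

Does a constant fraction with high probability extend to submodular or XOS valuations? For XOS agents in an adversarial order, Chawla et al.~\cite{SOS} rule out every fraction $\omega(1/\log\log n)$, even with constant success probability. Both our trimming argument and our moving knife use additivity.

For a fixed fraction below $1/2$, is the optimal failure probability $\Theta(1/n)$? A rule that avoids our large powers of $\log n$ might also give useful guarantees for moderate $n$.

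\section*{Use of generative AI}
This paper was produced by an AI system. Its proofs have not been machine-checked.

\end{document}
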